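# Root multiplicities of Okamoto polynomial hierarchies and the associated rogue wave patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Yang described Manakov and three-wave rogue waves with a large internal parameter $a_m$ through the roots of Okamoto-hierarchy polynomials. They assumed that all nonzero roots are simple, and conjectured that this always holds. We prove their conjecture at every order when $m$ is a power of two. The proof is a 2-adic induction, and it applies to the polynomials of every two-block order $(N_1,N_2)$. For odd $m$, two-block polynomials can have multiple nonzero roots. We then remove the simplicity assumption from the pattern theorems for every $m$ and every order. A nonzero root of multiplicity $\mu$ produces exactly $\mu$ fundamental rogue waves, arranged as the roots of a generalized Okamoto polynomial. The resulting approximation is uniform on the whole space-time plane.

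## 1. Introduction

Rogue waves of integrable equations are rational solutions that rise from a plane wave and return to it. Peregrine's solution [1] is the simplest example. Its higher-order relatives are determinants of Schur polynomials with free internal parameters [2]. When one parameter is large, a higher-order wave breaks into simple waves with a definite arrangement. Yang and Yang identified this arrangement with the roots of the Yablonskii–Vorob'ev hierarchy when the determinant indices jump by two [3]. For jumps of three, which occur in the Manakov and three-wave systems, they showed in [4] that it is given by the Okamoto hierarchies $Q_N^{[m]}$ and $R_N^{[m]}$. Here $N$ is the order and $a_m$ is the large parameter.

The pattern theorems of [4] assume that the nonzero roots of these polynomials are simple, which is Conjecture 1 there. The case $m=2$ is classical [5]. Wu and Zhang [6] recently proved the conjecture when $2m$ exceeds the largest index in the determinant. For fixed $m$ this covers finitely many orders. When $m=4$, for example, it covers $Q_N^{[4]}$ for $N\le2$ and $R_N^{[4]}$ for $N\le3$. To our knowledge, no case with $m>2$ and $3\nmid m$ has been settled for all $N$.

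The patterns themselves have been extended in several directions. Zhang et al. [7] treated more components, and Chen et al. [8] treated all two-block orders for $m=2$. Lin and Ling [9] allowed several large parameters, with simple roots or with one specially constructed multiple root. For index jumps of two, multiple roots were studied in [10, 11]. In particular, Yang and Yang [11] showed that a nonzero multiple root then gives a triangular cluster.

Two questions remain for jumps of three. Are the nonzero roots simple at all orders? If one is not, what does the wave look like near it?

In this article, we answer the first question affirmatively for $m=4,8,16,\dots$ (Theorem 1), and we answer the second for every $m$ (Theorem 3). Multiple roots do occur at two-block orders (Theorem 2), so the second answer describes actual solutions. The idea that a multiple root unfolds into a smaller pattern is taken from [11]. The conjecture remains open when $m$ is not a power of two and the order is beyond the range of [6], but the pattern theorems no longer depend on it.

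Section 2 introduces the polynomials, states the results on their roots, and recalls the rogue waves. Section 3 states the pattern theorem, Section 4 works out two examples, and Section 5 proves the theorem. Section 6 concludes. The root results are proved in Appendix A, and a nondegeneracy property is checked in Appendix B.

## 2. Preliminaries

### 2.1 Okamoto hierarchies of general order

For $\mathbf x=(x_1,x_2,\dots)$, define the Schur polynomials by
$$\sum_n S_n(\mathbf x)\xi^n=\exp\Big(\sum_r x_r\xi^r\Big),$$
with $S_n=0$ for $n<0$. Let $\mathbf e_r$ denote the $r$-th unit vector. For a set $J=\{j_1<\dots<j_N\}$ of nonnegative integers, put
$$d(J)=\sum_i j_i-\frac{N(N-1)}2,\qquad \ell_J=\frac{\prod_{i<k}(j_k-j_i)}{\prod_i j_i!}.$$
The only $N$-element sets with $d(J)\le1$ are
$$J_0=\{0,\dots,N-1\},\qquad J_1=\{0,\dots,N-2,N\}.$$

A finite set $I$ is called *$k$-closed* if $n\in I$ and $n\ge k$ imply $n-k\in I$. The sets
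$$I(N_1,N_2)=\{2,5,\dots,3N_1-1\}\cup\{1,4,\dots,3N_2-2\}$$
are 3-closed. Every 3-closed set can be written as
$$\{0,\dots,\nu-1\}\cup\big(\nu+I(N_1',N_2')\big),\tag{1}$$
where $\nu$ is the least nonnegative integer that it omits.

Let $m\ge2$ with $3\nmid m$, and let $I$ be 3-closed with $N$ elements and largest element $h$. Consider the matrix
$$\big(S_{n-j}(z\mathbf e_1+\mathbf e_m)\big)_{n\in I,\ j\ge0}.\tag{2}$$
We write $\pi_J(z)$ for its minor on the columns $J$. Since $\pi_I=1$, the matrix has rank $N$. Set
$$W_I^{[m]}(z)=\pi_{J_0}(z).$$
This is a Wronskian with leading term $\ell_Iz^{d(I)}$, and its derivative is $\pi_{J_1}(z)$.

For $I=I(N_1,N_2)$ we also write $W^{[m]}_{N_1,N_2}$. Up to constant factors, $W^{[m]}_{N,0}=Q_N^{[m]}$ and $W^{[m]}_{0,N}=R_N^{[m]}$. The $W^{[2]}_{N_1,N_2}$ are the generalized Okamoto polynomials [12].

### 2.2 Root structures

For $z_0\in\mathbb C$, let $\Gamma(z_0)$ be the set of pivot columns of (2) at $z=z_0$. These are the columns that are not linear combinations of earlier ones. By Gaussian elimination, $\Gamma=\Gamma(z_0)$ satisfies
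$$\pi_\Gamma(z_0)\ne0,\qquad \pi_J(z_0)=0\ \text{ if } d(J)\le d(\Gamma),\ J\ne\Gamma.\tag{3}$$

> **Lemma 1.** Let $I$ be 3-closed.
>
> (a) The order of vanishing of $W_I^{[m]}$ at $z_0$ is $d(\Gamma(z_0))$.
>
> (b) The set $\Gamma(z_0)$ is 3-closed and $m$-closed.
>
> (c) All roots of $W_I^{[2]}$, including zero, are simple.
>
> (d) In each residue class modulo $m$, the set $\Gamma(0)$ has as many elements as $I$, and they are the smallest nonnegative members of the class.

Part (a) is the usual description of zeros of a tau function [13]. Part (c) is known [5, 12], and (d) is the description of the zero root by $m$-cores [14, 6]. Appendix A includes short proofs. Our main result on the roots is the following.

> **Theorem 1.** Let $m=2^l$ with $l\ge1$. Then all nonzero roots of $W^{[m]}_{N_1,N_2}$ are simple, for all $N_1,N_2\ge0$. In particular, Conjecture 1 of [4] holds for these $m$ and every $N$.

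For odd $m$, a classical identity for Schur functions gives the opposite behavior.

> **Theorem 2.** Let $m$ be odd. Then $W^{[m]}_{2q+1,q}$ is a constant multiple of the square of a polynomial for every $q\ge0$. It has nonzero roots when $3q\ge m+2$.

Thus, among prime powers $m$ not divisible by 3, nonzero roots are simple at all orders $(N_1,N_2)$ exactly when $m$ is a power of two. Theorem 2 does not contradict the conjecture, which concerns the orders with $N_1N_2=0$. Wu and Zhang [6] gave examples of multiple roots for index sets that are not 3-closed.

### 2.3 Rogue waves in the Manakov and three-wave systems

The Manakov system is
$$(\mathrm i\partial_t+\partial_x^2)u_j+(|u_1|^2+|u_2|^2)u_j=0,\qquad j=1,2.$$
We take background wavenumbers $k_1\ne k_2$ and equal background amplitudes $\sqrt2\,|k_1-k_2|$. The three-wave system is
$$(\partial_t+c_j\partial_x)u_j=\epsilon_j\prod_{i\ne j}u_i^*,\qquad j=1,2,3,$$
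with $c_1>c_2>c_3=0$ and $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,1)$. We take the background of Theorem 4 in [4].

We recall the rogue waves of order $(N_1,N_2)$ from Theorems 3 and 4 of [4] (see also [15]). Throughout, the two blocks carry the same internal parameters $a_r$. This is no restriction for the Q-type and R-type waves studied in [4], which have one block.

Let $I=I(N_1,N_2)$. Each component $u_j$ equals its plane-wave background multiplied by $U=\sigma(\mathbf b)/\sigma(\mathbf 0)$, where
$$\sigma(\mathbf b)=\det_{i,j\in I}\Big(\sum_{k\ge0}\eta^k\,S_{i-k}(\mathbf x+\mathbf b+k\mathbf s)\,S_{j-k}(\mathbf x-\mathbf b+k\mathbf s)^*\Big).\tag{4}$$
Here $\eta>0$ and the vectors $\mathbf s,\mathbf b$ are constants, and $\mathbf b$ depends on the component. Their values will not matter. The entries of $\mathbf x$ are
$$x_r=\chi_r(x,t)+a_r\quad(3\nmid r),\qquad x_r=0\quad(3\mid r),$$
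where the $\chi_r:\mathbb R^2\to\mathbb C$ are real-linear maps, recalled in Appendix B. We prove there that in both systems
$$\chi_1\text{ and }\chi_2\text{ are invertible.}\tag{5}$$

We may therefore use $X=\chi_1(x,t)$ as a coordinate on the plane. We write $\Lambda(X)=\chi_2(x,t)$, so that $|\Lambda(X)|$ is comparable to $|X|$. The fundamental rogue wave has $I=\{1\}$. With $a_1=0$ it is
$$\Phi(X)=\frac{(X+b_1)(X^*-b_1^*)+\eta}{|X|^2+\eta}.\tag{6}$$

## 3. Rogue wave patterns under a large parameter

Fix $I=I(N_1,N_2)$ and $m\le h$. We normalize $a_1=0$ by a translation and put $a_m=A^m$. The other parameters stay in a fixed bounded set.

Each nonzero root $z_0$ of $W_I^{[m]}$ determines *predicted positions* as follows.

- A simple root determines the single position $X^\circ=Az_0$.
- A root of multiplicity $\mu>1$ determines the positions
$$X^\circ=Az_0+w\sqrt{\Lambda(Az_0)},\qquad W^{[2]}_{\Gamma(z_0)}(w)=0.\tag{7}$$

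By Lemma 1, there are exactly $\mu$ distinct values of $w$ in (7). They are symmetric under $w\to-w$, so the branch of the square root is immaterial. In total there are $M=d(I)-d(\Gamma(0))$ predicted positions $X_1^\circ,\dots,X_M^\circ$.

Write $\Gamma(0)$ in the form (1). Let $U_0$ be the rogue wave of order $(N_1',N_2')$ with parameters $a_r+\nu s_r$, where $a_m$ is first replaced by zero. If this order is $(0,0)$, then $U_0=1$. Finally, set
$$Z(X)=\frac{\det\big(S_{n-j}(\mathbf x+j\mathbf s)\big)_{n\in I,\,j\in J_0}}{\det\big(S_{n-j}(\mathbf x+j\mathbf s)\big)_{n\in I,\,j\in J_1}}.$$

> **Theorem 3.** Let $L=|A|$ if all nonzero roots of $W_I^{[m]}$ are simple, and let $L=|A|^{1/2}$ otherwise. In both systems, the following holds as $|A|\to\infty$, uniformly in $\arg A$ and in the bounded parameters.
>
> 1. We have $Z(X_i^\circ)=O(1)$ for each $i$, and $Z$ has a zero
> $$X_i=X_i^\circ-Z(X_i^\circ)+O(L^{-1}).\tag{8}$$
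> 2. Uniformly for $(x,t)\in\mathbb R^2$,
> $$U=U_0+\sum_{i=1}^M\big[\Phi(X-X_i)-1\big]+O(L^{-1}).\tag{9}$$
> 3. On bounded sets, $U=U_0+O(|a_m|^{-1})$.

The outer region therefore always contains exactly $M$ fundamental rogue waves, whatever the multiplicities. Those from a multiple root form a cluster of diameter comparable to $|a_m|^{1/(2m)}$, at a distance comparable to $|a_m|^{1/m}$ from the origin.

When the nonzero roots are simple, the errors are those of Theorems 5–8 in [4], and $Z(Az_0)$ plays the role of the position shift $\Delta$ there. By Theorem 1, this applies with no hypothesis at every order when $m$ is a power of two.

## 4. Examples of the patterns

### 4.1 Square patterns

Take $m=4$. Apart from the shift in (1), the sets that are 3-closed and 4-closed are $\emptyset$, $\{1\}$, $\{2\}$, $\{1,2\}$ and $\{1,2,5\}$. Lemma 1 alone would thus allow roots of multiplicity 2 and 5. Theorem 1 excludes both away from the origin.

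For the Q-type wave of order $N$, the zero root is absent when $N\equiv0,3\pmod4$ and is double otherwise [4]. The wave consists of exactly $N(N+1)$ fundamental waves in the first case. In the second it consists of $N(N+1)-2$ fundamental waves and a central wave $U_0$. The error is $O(|a_4|^{-1/4})$ on the whole plane.

### 4.2 A pentagon of pairs

Take $m=5$ and order $(3,1)$, so that $I=\{1,2,5,8\}$. For $n\le9$ we have $S_n(z\mathbf e_1+\mathbf e_5)=z^n/n!+z^{n-5}/(n-5)!$, with the second term absent if $n<5$. Expanding the last two rows gives
$$\frac{W^{[5]}_{3,1}(z)}{\ell_I}=z^{10}+\Big(\frac{160}3-\frac{640}3\Big)z^5+6400=(z^5-80)^2.$$

At each of the five roots, $\Gamma$ is $\{0,1,2,5\}$ or $\{0,1,3,4\}$. The minor of (2) on rows $1,2,5$ and columns $0,1,2$ is $(z^5+20)/20$, which is nonzero there. Hence $\Gamma=\{0,1,2,5\}$ and $W_\Gamma^{[2]}(w)=w^2/2+1$.

For the Manakov system with $k_1=-k_2=1/\sqrt{12}$, Appendix B gives $\chi_1=p_1(x+\mathrm it)$ and $\chi_2=p_1^2(x+2\mathrm it)$, with $p_1=12^{-1/3}$. By Theorem 3, the wave splits into ten fundamental waves located at
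$$x+\mathrm it=\tilde x+\mathrm i\tilde t\pm\mathrm i\sqrt{2(\tilde x+2\mathrm i\tilde t)}+O(1),\qquad \tilde x+\mathrm i\tilde t=12^{1/3}(80a_5)^{1/5}.$$
They form one pair at each vertex of a regular pentagon, and there is no central wave.

## 5. Proof of Theorem 3

Below, $c$ and $C$ denote positive constants independent of $A$, $X$ and the bounded parameters. We write $d=d(I)$ and $z=X/A$. The sets $J,K$ run over the $N$-element subsets of $\{0,\dots,h\}$.

**Reduction to minors.** Define
$$F_J^K(\mathbf y)=\det\big(S_{k-j}(\mathbf y+j\mathbf s)\big)_{k\in K,\,j\in J},\qquad F_J=F_J^I(\mathbf x).$$
Abbreviate $F_{J_0},F_{J_1}$ to $F_0,F_1$, so that $Z=F_0/F_1$. The vector $F=(F_J)$ never vanishes, because $F_I=1$. As in [2], the Cauchy–Binet formula turns (4) into
$$\sigma(\mathbf b)=\eta^{N(N-1)/2}\sum_J\eta^{d(J)}F_J^I(\mathbf x+\mathbf b)\,F_J^I(\mathbf x-\mathbf b)^*.\tag{10}$$

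Put $\psi=\xi\exp(\sum_r s_r\xi^r)$. Then $S_{k-j}(\mathbf y+j\mathbf s)$ is the coefficient of $\xi^k$ in $\psi^j\exp(\sum_r y_r\xi^r)$. Since $\exp(\sum_r b_r\xi^r)=1+b_1\psi+O(\psi^2)$, a shift by $\mathbf b$ adds a combination of later columns to each column. Hence
$$F_J^I(\mathbf x+\mathbf b)=F_J+\sum_{d(K)>d(J)}T_{JK}(\mathbf b)F_K,\qquad T_{J_0J_1}=b_1,\tag{11}$$
where the $T_{JK}$ are polynomials in $\mathbf b$.

By (10) and (11), $U=\Psi(F)$ for a fixed function $\Psi$ on complex projective space. Its denominator is a positive definite Hermitian form, so $\Psi$ is smooth and therefore Lipschitz. Moreover,
$$\Psi(Z,1,0,\dots,0)=\Phi(Z),\qquad\Psi(1,0,\dots,0)=1.\tag{12}$$
Differentiating (11) at $\mathbf b=\mathbf 0$ gives, with $\mathcal E=\sum_{d(J)\ge2}|F_J|$,
$$\mathrm dF_0=F_1\,\mathrm dX+O(\mathcal E)|\mathrm dX|,\qquad \mathrm dF_1=O(\mathcal E)|\mathrm dX|.\tag{13}$$

**Expansion at a root.** Give $y_r$ the weight $r$. Then $F_J^K$ has weighted degree at most $d(K)-d(J)$, and its part of that degree is
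$$s_{K/J}(\mathbf y)=\det\big(S_{k-j}(\mathbf y)\big)_{k\in K,\,j\in J}.$$
Fix $z_0$, let $\Gamma=\Gamma(z_0)$ and $\mu=d(\Gamma)$, and write $\mathbf x=Az_0\mathbf e_1+A^m\mathbf e_m+\mathbf y$. A second use of Cauchy–Binet gives the exact formula
$$F_J=\sum_KA^{d-d(K)}\pi_K(z_0)F_J^K(\mathbf y).\tag{14}$$
Suppose that $1\le R\le|A|$ and $y_r=O(R^r)$ for all $r$. By (3),
$$F_J=B\Big[F_J^\Gamma(\mathbf y)+O\big(R^{\mu-d(J)+1}/|A|\big)\Big],\qquad B=\pi_\Gamma(z_0)A^{d-\mu}\ne0.\tag{15}$$

**The inner region.** Take $z_0=0$ and $R=1+|X|$. We first identify $\Psi(F^\Gamma(\mathbf y))$. Write $\Gamma$ as in (1), and let $I'=I(N_1',N_2')$. By triangularity, $F_J^\Gamma$ vanishes unless $J=\{0,\dots,\nu-1\}\cup(\nu+J')$, and then it equals $F_{J'}^{I'}(\mathbf y+\nu\mathbf s)$. Components of the argument with $3\mid r$ may be discarded, since they act by unitriangular row operations on the 3-closed set $I'$. Thus $\Psi(F^\Gamma(\mathbf y))=U_0$.

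At $z_0=0$, a nonzero $\pi_K$ requires $d(K)\equiv d\pmod m$. For bounded $X$, the error in (15) is therefore $O(|A|^{-m})$. Since $F_\Gamma^\Gamma=1$, this proves part 3.

Next, $y_1=X$ and $y_r=O(R)$, so $F_{J_0}^\Gamma=\ell_\Gamma X^\mu+O(R^{\mu-1})$. For $|X|$ above a fixed constant, $F_J^\Gamma/F_{J_0}^\Gamma=O(R^{-d(J)})$, and (12) gives
$$U_0=1+O(|X|^{-1}).\tag{16}$$
Choose $\varepsilon_0>0$ small, and less than half the modulus of every nonzero root. If also $|z|\le\varepsilon_0$, then (15) gives
$$\frac{F_J}{F_0}-\frac{F_J^\Gamma}{F_{J_0}^\Gamma}=O\big(R^{1-d(J)}/|A|\big).$$
For $d(J)\ge1$ this is $O(|A|^{-1})$. Together with part 3, we obtain
$$U=U_0+O(|A|^{-1})\qquad(|z|\le\varepsilon_0).\tag{17}$$

**Estimates in the outer region.** We claim that the following hold on $|z|\ge\varepsilon_0/2$.

- **(i)** $|F_J|\le CL^{-d(J)}\big(|F_0|+L|F_1|\big)$ for all $J$.
- **(ii)** Every zero of $F_0$ is within $O(1)$ of a predicted position.
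- **(iii)** $Z=O(1)$ at every predicted position.

For (i), it suffices to prove the same inequality with $L$ replaced by some $R\ge cL$.

First let $|z-z_0|\le\varepsilon$, where $z_0$ is a nonzero multiple root and $\varepsilon$ is small. By Lemma 1(c), $m\ne2$, so $y_2=\Lambda(X)+a_2$. By (5), $c|A|\le|y_2|\le C|A|$. Also $y_r=O(|A|)$ for $r\ge3$. Put
$$R=|y_1|+|A|^{1/2},\qquad v=(v_1,v_2)=(y_1/R,\;y_2/R^2).$$
Both $1/R$ and the $y_r/R^r$ with $r\ge3$ are $O(|A|^{-1/2})$, which is $O(R/|A|)$. So (15) becomes
$$F_J=BR^{\mu-d(J)}\big[s_{\Gamma/J}(v_1,v_2,0,\dots)+O(R/|A|)\big].\tag{18}$$

The point $v$ stays in a compact set that excludes $(0,0)$ and does not depend on $\varepsilon$. Let $P(v)=s_{\Gamma/J_0}(v_1,v_2,0,\dots)$. The corresponding polynomial for $J_1$ is $\partial P/\partial v_1$, and
$$P(v)=v_2^{\mu/2}\,W_\Gamma^{[2]}\big(v_1v_2^{-1/2}\big),\qquad P(v_1,0)=\ell_\Gamma v_1^\mu.$$
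By Lemma 1(b) and (c), $P$ and $\partial P/\partial v_1$ have no common zero other than $(0,0)$. Fix $\varepsilon$ small enough. Then (18) gives $|F_0|+R|F_1|\ge c|B|R^\mu$ and $|F_J|\le C|B|R^{\mu-d(J)}$, which proves (i) here.

If $|y_1|/|A|^{1/2}$ exceeds a suitable constant, then $|v_1|$ is near 1 and $v_2$ is near 0, so $F_0\ne0$. Otherwise $y_2=\beta^2+O(|A|^{1/2})$, where $\beta^2=\Lambda(Az_0)$, and (18) reads
$$F_0=B\beta^{\mu}\big[W_\Gamma^{[2]}(y_1/\beta)+O(|A|^{-1/2})\big],\qquad F_1=B\beta^{\mu-1}\big[(W_\Gamma^{[2]})'(y_1/\beta)+O(|A|^{-1/2})\big].$$
The roots of $W_\Gamma^{[2]}$ are simple, so (ii) and (iii) follow.

Now let $z$ lie outside these discs. All entries of $\mathbf x-X\mathbf e_1-A^m\mathbf e_m$ are $O(|X|)$, the first is zero, and $|A|\le C|X|$. Counting weights gives
$$F_J=A^{d-d(J)}\pi_J(z)+O\big(|X|^{d-d(J)-1}\big).\tag{19}$$
This region contains no multiple root of $W=W_I^{[m]}$. By compactness and the behavior at infinity, $|W(z)|+|zW'(z)|\ge c|z|^d$ on it. So (19) gives (i) with $R=|X|$.

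At a zero of $F_0$, (19) gives $|W(z)|\le C|z|^d/|X|$. Hence $z$ is bounded and within $O(1/|A|)$ of a simple nonzero root, which proves (ii). Evaluating (19) at such a root proves (iii).

**The centers.** By (i), $F_0$ and $F_1$ do not vanish together, and $\mathcal E\le CL^{-1}(|F_0|+|F_1|)$. Therefore (12) gives
$$U=\Phi(Z)+O(L^{-1}),\tag{20}$$
with $\Phi(\infty)=1$. Where $|Z|\le L$, (i) gives $\mathcal E\le C|F_1|/L$, and (13) yields
$$\mathrm dZ=\mathrm dX+O\Big(\frac{1+|Z|}{L}\Big)|\mathrm dX|.\tag{21}$$
Fix $\gamma>0$ with $\gamma<\min(\varepsilon_0/4,\,1/4)$, so small that for large $L$ the error in (21) is at most $|\mathrm dX|/4$ when $|Z|\le4\gamma L$.

Suppose that $|X'|\ge\varepsilon_0|A|$ and $|Z(X')|\le\gamma L$. Integrating (21) along radii shows that $|Z|<4\gamma L$ on the disc $|X-X'|\le2\gamma L$. The map $X\mapsto X-Z(X)$ sends this disc into itself and has Lipschitz constant at most $1/4$. So $Z$ has exactly one zero in the disc, and that zero is within $\frac43|Z(X')|$ of $X'$.

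In particular, distinct zeros are more than $2\gamma L$ apart. By (ii) and (iii), the zeros of $F_0$ in the outer region are then in bijection with the predicted positions. Call them $X_i$. Integrating (21) from $X_i$, with $Y=X-X_i$ and $|Y|\le2\gamma L$, gives
$$\tfrac34|Y|\le|Z|\le\tfrac54|Y|,\qquad Z=Y+O\big(|Y|(1+|Y|)/L\big).\tag{22}$$
Taking $X=X_i^\circ$ proves (8).

**Assembly.** Note that $\Phi(Y)-1=O((1+|Y|)^{-1})$. For $|z|\le\varepsilon_0$, every $X_i$ is at distance at least $c|A|$, so (9) follows from (17). For $|z|\ge\varepsilon_0$, we have $U_0=1+O(|A|^{-1})$ by (16), and there are two cases.

If $|Z|\le\gamma L$, then $X$ is within $\frac43\gamma L$ of one center $X_i$ and at least $\frac23\gamma L$ from the others. By (22), $Z$ and $X-X_i$ are $O(L^{-1})$ apart on the Riemann sphere, where $\Phi$ is Lipschitz. So (20) gives (9).

If $|Z|>\gamma L$, then (22) shows that $X$ is at least $\frac45\gamma L$ from every center. Both sides of (9) are then $1+O(L^{-1})$. ∎

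## 6. Conclusion

We have proved that the nonzero roots of the Okamoto hierarchies are simple at every order when $m$ is a power of two. We have also shown that, for every $m$, the outer region of a Manakov or three-wave rogue wave splits completely into fundamental waves. A multiple root changes only their local arrangement, which becomes a generalized Okamoto pattern of size $|a_m|^{1/(2m)}$. The proof of Theorem 3 uses only the form (4) and the property (5), so it applies to any system that shares them.

We have not treated waves whose two blocks have different internal parameters. Nor have we settled the simplicity conjecture for other $m$. Theorem 2 shows that a proof for odd $m$ must use more about $Q_N^{[m]}$ and $R_N^{[m]}$ than the fact that their index sets are 3-closed.

## Appendix A

In this appendix, we prove Lemma 1 and Theorems 1 and 2.

For a power series $G=\sum g_n\xi^n$ with $g_0=1$ over a field $\mathbb K$, define
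$$V(G,I)=\{P\in\mathbb K[\xi]:\ \text{the coefficient of }\xi^n\text{ in }GP\text{ vanishes for all }n\in I\}.$$
This is the kernel of the matrix $(g_{n-j})_{n\in I,\,j\ge0}$, whose maximal minors we denote by $\pi_J(G)$. It contains $\xi^{h+1}\mathbb K[\xi]$, so any power series acting on it may be truncated.

Let $V$ be the kernel of any matrix with finitely many nonzero columns. The pivot set $\Gamma(V)$ of the matrix consists of the nonnegative integers that are not degrees of elements of $V$. Put $D=\xi\,\mathrm d/\mathrm d\xi$. We use three facts.

- **(A1)** If $V$ is preserved by an operator that raises the degree of every nonzero polynomial by exactly $k$, then $\Gamma(V)$ is $k$-closed.
- **(A2)** A set that is both 2-closed and 3-closed has $d\le1$. Indeed, if $\nu$ is the least integer it omits, then it omits every $n\ge\nu+2$.
- **(A3)** The space $V(G,I)$ is preserved by $D+(DG)/G$, because $G\cdot(D+(DG)/G)P=D(GP)$. If $I$ is 3-closed, it is also preserved by multiplication by $\xi^3$.

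**Proof of Lemma 1.** The Cauchy–Binet formula gives
$$W_I^{[m]}(z_0+y)=\sum_K\pi_K(z_0)\,\ell_K\,y^{d(K)},$$
so (a) follows from (3). For $G=\exp(z_0\xi+\xi^m)$, the operators in (A3) are $D+z_0\xi+m\xi^m$ and $\xi^3$. Thus (A1) gives (b), and (A2) then gives (c).

At $z_0=0$, the matrix (2) splits into blocks according to residue classes modulo $m$, and each block has full row rank. So $\Gamma(0)$ and $I$ have equally many elements in each class. Since $\Gamma(0)$ is $m$-closed, (d) follows. ∎

**Reduction modulo 2.** Now let $\mathbb K$ be an algebraic closure of $\mathbb Q_2$, with $|2|=1/2$. Let $\mathcal O=\{x:|x|\le1\}$, whose residue field $\Bbbk$ has characteristic two. For $V=V(G,I)$, let $\overline V$ be the image of $V\cap\mathcal O[\xi]$ in $\Bbbk[\xi]$.

Multiply the defining matrix on the left by the inverse of an $N\times N$ submatrix whose determinant has the largest absolute value. By Cramer's rule, the new matrix has entries in $\mathcal O$, and it contains an identity block. Hence $\overline V$ is the kernel of its reduction. This has two consequences.

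- **(A4)** The $J$-th minor of the reduced matrix is nonzero exactly when $|\pi_J(G)|$ is maximal.
- **(A5)** If an operator preserves both $V$ and $\mathcal O[\xi]$, and is $\mathcal O$-linear, then its reduction preserves $\overline V$.

Call $G$ *good* if, for every 3-closed $I$, the maximum of $|\pi_J(G)|$ is attained at some $J$ with $d(J)\le1$. By (A1)–(A5), we have the following criterion.

> $(\ast)$ The series $G$ is good if, for every 3-closed $I$, the space $\overline V(G,I)$ is preserved by an operator that raises degrees by exactly two.

The next two lemmas form the induction step.

**Lemma 2.** *Let $G$ be good, let $|\rho|>1$, and put $H(\xi)=G(\rho\xi)$. Then $\overline V(H,I)$ is preserved by $\xi^2$ for every 3-closed $I$.*

*Proof.* We may assume $N\ge1$. Since $\pi_J(H)=\rho^{d(I)-d(J)}\pi_J(G)$, the maximum of $|\pi_J(H)|$ is attained only at $J_0$ or $J_1$. By (A4), all other maximal minors of the reduced matrix vanish.

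The identity block therefore occupies the columns $J_0$ or $J_1$. Every entry outside this block is, up to sign, a maximal minor. It follows that the first $N-1$ rows are unit vectors and that all columns $j>N$ vanish. Thus
$$\xi^{N+1}\Bbbk[\xi]\subset\overline V(H,I)\subset\xi^{N-1}\Bbbk[\xi],$$
which implies the claim. ∎

We use the Artin–Hasse exponential
$$E(\xi)=\exp\Big(\sum_{j\ge0}\xi^{2^j}/2^j\Big),$$
whose coefficients are 2-adic integers [16, Ch. IV].

**Lemma 3.** *Suppose that $\overline V(H,I)$ is preserved by $\xi^2$ for every 3-closed $I$. Then $G(\xi)=E(\xi)H(\xi^2)$ is good.*

*Proof.* Let $I$ be 3-closed. For $i=0,1$, the set $I_i=\{n:2n+i\in I\}$ is 3-closed, because $I$ is 6-closed. Separating even and odd powers gives
$$V':=V(H(\xi^2),I)=\big\{P_0(\xi^2)+\xi P_1(\xi^2):\ P_i\in V(H,I_i)\big\}.$$
The same decomposition holds after reduction. By hypothesis, $\overline{V'}$ is therefore preserved by $\xi^4$. It is also preserved by $D$, which in characteristic two is the projection onto the odd part.

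Modulo $\xi^{h+1}$, we have $V(G,I)=E^{-1}V'$. Since $E$ is a unit of $\mathcal O[[\xi]]$, this relation survives reduction. So $\overline V(G,I)$ is preserved by $\xi^4$ and by
$$E^{-1}\circ D\circ E=D+\xi+\xi^2+\xi^4+\xi^8+\cdots.$$
All terms from $\xi^4$ onward are powers of $\xi^4$, and only finitely many act nontrivially. Subtracting them, we find that $D+\xi+\xi^2$ preserves $\overline V(G,I)$. Now apply $(\ast)$. ∎

**Proposition.** *Let $l\ge1$ and*
$$G=\exp\Big(\sum_{j\ge0}q_j\,\xi^{2^j}/2^j\Big),$$
*where $q_0=1$, $q_l\in\mathbb K$ is arbitrary, and $|q_j|<1$ for all other $j$. Then $G$ is good.*

*Proof.* We use induction on $l$. Let $l=1$. By (A3), $V(G,I)$ is preserved by
$$T=D+\xi+q_1\xi^2+\sum_{j\ge2}q_j\xi^{2^j}.$$
There are three cases.

- If $|q_1|>1$, then $T/q_1$ reduces to $\xi^2$.
- If $|q_1|=1$, then $T$ reduces to $D+\xi+\bar q_1\xi^2$ with $\bar q_1\ne0$.
- If $|q_1|<1$, then $T^2$ reduces to $(D+\xi)^2$.

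Each reduced operator raises degrees by exactly two, so $G$ is good by $(\ast)$.

Now let $l\ge2$. Then $G(\xi)=E(\xi)H(\xi^2)$, where
$$H(\xi)=\exp\Big(\sum_{j\ge0}\frac{q_{j+1}-1}{2}\,\frac{\xi^{2^j}}{2^j}\Big).$$
Put $\rho=(q_1-1)/2$. Since $|q_1|<1$, we have $|\rho|=2$. The series $\widetilde G(\xi)=H(\xi/\rho)$ has the same form as $G$, with coefficients
$$\tilde q_j=\frac{q_{j+1}-1}{2\rho^{2^j}}.$$
Here $\tilde q_0=1$, and $|\tilde q_j|=2^{1-2^j}<1$ for $j\ge1$, $j\ne l-1$. So $\widetilde G$ is good by the induction hypothesis. Lemma 2 applies to $H(\xi)=\widetilde G(\rho\xi)$, and Lemma 3 then shows that $G$ is good. ∎

**Proof of Theorem 1.** Let $z_0$ be a nonzero root of $W_I^{[m]}$. This polynomial has rational coefficients, so $z_0$ is algebraic, and we may embed $\mathbb Q(z_0)$ in $\mathbb K$. The series
$$G=\exp(\xi+z_0^{-m}\xi^m)$$
satisfies the hypotheses of the Proposition, with $q_l=mz_0^{-m}$. Hence $\pi_{J_0}(G)$ and $\pi_{J_1}(G)$ are not both zero. Since $\pi_J(z_0)=z_0^{d(I)-d(J)}\pi_J(G)$, the polynomial $W_I^{[m]}$ and its derivative do not both vanish at $z_0$. ∎

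**Proof of Theorem 2.** By the Jacobi–Trudi formula, $W_I^{[m]}$ is a Schur function $s_\lambda$ evaluated at $z\mathbf e_1+\mathbf e_m$. The Frobenius arms of $\lambda$ are the numbers $n-N$ with $n\in I$, $n\ge N$. Its legs are the numbers $N-1-n$ with $0\le n<N$, $n\notin I$. For $I=I(2q+1,q)$ we have $N=3q+1$, and so
$$\lambda=(3q+1,\dots,4,1\mid3q,\dots,3,0).$$

For any partition of the form $(\alpha_1,\dots,\alpha_r\mid\alpha_1-1,\dots,\alpha_r-1)$, the Schur function with all even variables set to zero is $2^{-r}$ times the square of the Schur Q-function indexed by $\alpha$, with halved variables [17, Sec. III.8; 18, Sec. 3.3]. Since $m$ is odd, this proves the first claim.

If $3q\ge m+2$, then $m\in I$ and $0\notin I$, so $I$ is not $m$-closed. Lemma 1(d) gives $d(\Gamma(0))<d(I)$, so a nonzero root exists. ∎

## Appendix B

In this appendix, we verify (5).

For the Manakov system, put $\delta=k_1-k_2$ and
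$$\mathcal F(p)=p+\frac{\delta^2}{p-\mathrm ik_1}+\frac{\delta^2}{p-\mathrm ik_2},\qquad p_0=\frac{\sqrt3}2\delta+\frac{\mathrm i}2(k_1+k_2).$$
For the three-wave system, use the same formulas with $(k_1,k_2)$ replaced by $(1,0)$. Up to constant factors, these are the functions $\mathcal F_1$ and $\mathcal F_2$ of [4]. The series $p(\kappa)=\sum_rp_r\kappa^r$, with $p_1\ne0$, is defined there by
$$\mathcal F(p(\kappa))=\mathcal F(p_0)\sum_{j\ge0}\frac{\kappa^{3j}}{(3j)!}.$$
Since $p_0-\mathrm ik_1=\delta e^{-\mathrm i\pi/6}$ and $p_0-\mathrm ik_2=\delta e^{\mathrm i\pi/6}$, we have
$$\mathcal F(p)-\mathcal F(p_0)=\delta^{-2}(p-p_0)^3-\sqrt3\,\delta^{-3}(p-p_0)^4+\cdots.$$
Comparing coefficients of $\kappa^4$ gives $p_2=p_1^2/(\sqrt3\,\delta)$.

In the Manakov system, $\chi_r=p_rx+\mathrm it\sum_{j=0}^rp_jp_{r-j}$. Thus
$$\chi_1=p_1(x+2\mathrm ip_0t),\qquad\chi_2=p_2\big(x+\mathrm i(2p_0+\sqrt3\,\delta)t\big).$$
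Both maps are invertible, because $\operatorname{Re}(2p_0)=\sqrt3\,\delta\ne0$.

In the three-wave system, $\chi_r=\alpha_r(x-c_2t)-\beta_r(x-c_1t)$. Here $\alpha_r$ and $\beta_r$ are nonzero real multiples of the coefficients of $\kappa^r$ in $1/p(\kappa)$ and $1/(p(\kappa)-\mathrm i)$, respectively. These coefficients are $-p_1e^{\mp\mathrm i\pi/3}$ for $r=1$ and $p_1^2e^{\mp2\pi\mathrm i/3}/\sqrt3$ for $r=2$, with the upper sign for $1/p$. Neither $\alpha_1/\beta_1$ nor $\alpha_2/\beta_2$ is real. Since $c_1\ne c_2$, both maps are invertible.
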